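\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\LP{\mathcal{P}}
\def\g{\mathfrak{g}}
\def\slt{\mathfrak{sl}_2}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{All irreducible Lax pairs of two lattice equations whose entropy vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we classify the irreducible rational Lax pairs of Equations 18 and 19 of Hietarinta and Viallet, with autonomous or periodic coefficients. The matrices may have any size and may depend on any finite number of lattice points. Every such pair is a tensor product of symmetric powers of one $2\times2$ pair. As a result, we answer Tran's question on Equation 18. This equation always has a non-autonomous $2\times2$ Lax pair. It has an autonomous pair that cannot be made triangular if and only if $-p_3$ is a root of unity, and for a root of order $N$ the least size is exactly $2N$. Its entropy vanishes for all $p_3$.
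\end{abstract}

\section{Introduction}
Two properties are commonly taken as signs that an equation on the square lattice is integrable. One is the existence of a Lax pair, which is automatic for equations that are consistent around the cube \cite{ABS}. The other is vanishing algebraic entropy, that is, subexponential growth of the degrees of the iterates \cite{HV,RT}. Entropy is easy to test, but the test does not produce a Lax pair.

Write $x=u_{l,m}$, $u=u_{l+1,m}$, $v=u_{l,m+1}$ and $y=u_{l+1,m+1}$. In a search based on factorisation, Hietarinta and Viallet \cite{HV} found two non-symmetric equations whose computed degrees grow quadratically:
\begin{align*}
{\rm E18}:&\quad (p_3v+x)(p_3y+u)+r_3(p_3v+u)=0,\\
{\rm E19}:&\quad (x-v)(u-y)+r_4(x-y)+r_2(u-v)+s=0 .
\end{align*}
We assume $p_3r_3\ne0$ and $r_2\ne r_4$, since otherwise the equations factorise or become recurrences for one edge variable. Tran \cite{Tran} obtained an autonomous $2\times2$ Lax pair of E19 from a limit of a twisted $Q_1$ equation. This pair also covers E18 with $p_3=-1$. Whether E18 has a Lax pair in general was left open there.

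We will see that E18 is a potential form of a variant of the discrete Lotka--Volterra equation \cite{HT}, equation \eqref{E:LV} below. Levi and Yamilov \cite{LY} found a non-autonomous Lax pair of that equation. Garifullin and Yamilov \cite[Section 3.5]{GY} constructed autonomous pairs when its parameter is a root of unity. Our existence statements are their constructions in other variables. The new part of this paper is the converse: \emph{there are no other irreducible autonomous or periodic Lax pairs} (Theorem~\ref{T:main}). This has the following consequences.
\begin{itemize}
\item Tran's pair is the only irreducible $2\times2$ pair of E19, and it generates those of all sizes.
\item If $-p_3$ is a root of unity of order $N$, the smallest non-triangular autonomous pair of E18 has size $2N$.
\item For all other $p_3$, every autonomous pair of E18 is triangular, although the entropy vanishes.
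\end{itemize}

For differential equations, the description of all zero-curvature representations through a Lie algebra goes back to Wahlquist and Estabrook \cite{WE}, and was extended to arbitrary order by Igonin and Manno \cite{IM}. We follow this idea. On the lattice, Hay \cite{Hay} classified a class of $2\times 2$ pairs of prescribed form, and Igonin \cite{Ig} studied gauge simplification of differential-difference pairs. We know of no earlier classification for a quad equation without a bound on size or order.

This paper is organised as follows. Section 2 fixes the definitions. Section 3 gives the Lax pairs, states the classification and deduces the answer for E18. In Section 4 we reduce an irreducible pair to one whose matrices depend only on the ends of an edge, and in Section 5 we find all such pairs. Section 6 bounds the growth of degrees.

\section{The setting}
We treat the two equations together. For an object $X=X_{l,m}$ we write $X_1=X_{l+1,m}$ and $\hat X=X_{l,m+1}$. Fix $\kappa,a,c\in\C$ with $\kappa\neq0$ and $(\kappa-1)c=0$, and put
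\[
V=x-u+c,\qquad W=x-\kappa v+a,\qquad \rho=(1+W)/W .
\]
We consider the equation
\begin{equation}\label{E:main}
Q:=W(1+W_1)-V=0 .
\end{equation}
After scaling the field by $r_3$, E18 is the case $\kappa=-p_3$, $a=c=0$. After scaling by $r=r_2-r_4$, E19 is the case $\kappa=1$, $a=r_4/r$, $c=(r_2r_4-s)/r^2$. Since $\kappa\hat V=V-W+W_1$ identically, \eqref{E:main} is equivalent to $\kappa\hat V=W_1(1+W)$. Eliminating $V$ gives
\begin{equation}\label{E:LV}
\kappa\hat W(1+\hat W_1)=W_1(1+W),
\end{equation}
which is equation (6) of \cite{GY} for the function $-1-2W$, with the axes exchanged. We also record
\begin{equation}\label{E:dQ}
dQ=W_1\,dx+(1+W)\,du-\kappa(1+W_1)\,dv-\kappa W\,dy .
\end{equation}

Let $\F$ be the field of rational functions of the $u_{l,m}$ on solutions of \eqref{E:main}, and let $T_1,T_2$ be the two shifts. The \emph{cross} at a vertex $P$ consists of $u_P$ and four \emph{arms}, namely the variables due east, west, north and south of $P$. The variables of any cross are algebraically independent and generate $\F$. The derivative with respect to a variable of the east arm annihilates all columns to the west of that variable, and similarly for the other arms.

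The sign $\doteq$ means equality up to a non-zero scalar function, and $\Ad_GX=GXG^{-1}$. Logarithmic derivatives of matrices are always taken modulo scalars and represented by traceless matrices.

A family $X_{l,m}$ of matrices or subspaces over $\F$ is \emph{periodic} if $X_{l+p,m}=T_1^pX_{l,m}$ and $X_{l,m+p}=T_2^pX_{l,m}$ for some $p\geq1$. It is \emph{autonomous} if $p=1$. Periodic families on one row or column are defined in the same way. A family is \emph{local} if each $X_{l,m}$ is a function of the variables within a fixed distance of $(l,m)$. Periodic families are local.

\begin{definition}
A Lax pair of size $n$ consists of families $L_{l,m},M_{l,m}\in PGL_n(\F)$ with $\hat LM\doteq M_1L$. A family of subspaces $U_{l,m}\subset\F^n$ is invariant if $LU=U_1$ and $MU=\hat U$. A periodic pair is irreducible if its only periodic invariant families are $0$ and $\F^n$. Two pairs are equivalent if they are related by a periodic gauge transformation $(L,M)\mapsto(G_1LG^{-1},\hat GMG^{-1})$.
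\end{definition}

Working modulo scalars covers normalisation factors such as square roots of determinants. If a pair has a spectral parameter, the definition applies to each value of it. We write $\Phi_{PP'}$ for the product of the Lax matrices and their inverses along a path from $P'$ to $P$. Up to a scalar, it does not depend on the path.

Every periodic pair is equivalent to a block triangular one with irreducible diagonal blocks, its \emph{factors}. By the Jordan--H\"older theorem, they are unique up to order and equivalence. We call the pair \emph{triangular} if all its factors have size one. The linear problem is then a chain of scalar first-order equations. Every lattice equation has such pairs, for instance the gauge transforms of $L=M=I$, so they must be set aside in any question of existence.

\section{Lax pairs of Equations 18 and 19}
Consider the matrices
\begin{equation}\label{E:pair}
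L(\lambda)=\begin{pmatrix}0&V\\ \lambda&1\end{pmatrix},\qquad
M(\lambda)=\begin{pmatrix}\frac{W}{\kappa(1+W)}&\frac{W}{\kappa}\\[1mm] \frac{\lambda}{1+W}&1\end{pmatrix}.
\end{equation}
They are invertible for $\lambda\ne0,1$, and
\[
\hat L(\kappa\lambda)M(\lambda)=\begin{pmatrix}\frac{\lambda\hat V}{1+W}&\hat V\\ \lambda&1+\lambda W\end{pmatrix},\qquad
M_1(\lambda)L(\lambda)=\begin{pmatrix}\frac{\lambda W_1}{\kappa}&\frac{W_1}{\kappa}\bigl(1+\frac{V}{1+W_1}\bigr)\\[1mm] \lambda&1+\frac{\lambda V}{1+W_1}\end{pmatrix}.
\]
These products are equal exactly when \eqref{E:main} holds. Hence $L(\kappa^m\lambda),M(\kappa^m\lambda)$ form a Lax pair $\LP(\lambda)$ whenever $\lambda\ne0$ and $\lambda\notin\kappa^{\Z}$. For $\kappa=1$ it is Tran's pair, with $2\beta=1$ and $k=1/\lambda$ in the notation of \cite{Tran}.

Let $\Lambda=\{(\lambda_1,d_1),\dots,(\lambda_k,d_k)\}$, where $k\geq1$, the $d_i$ are positive integers, and the $\lambda_i$ are distinct non-zero numbers outside $\kappa^\Z$. We call $\Lambda$ \emph{admissible} and put
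\[
\LP_\Lambda={\rm Sym}^{d_1}\LP(\lambda_1)\otimes\dots\otimes{\rm Sym}^{d_k}\LP(\lambda_k).
\]

To describe these pairs, we use the constant matrices
\begin{equation}\label{E:triple}
H=\begin{pmatrix}\frac12&0\\0&-\frac12\end{pmatrix},\quad
e=\begin{pmatrix}0&-\frac1\lambda\\0&0\end{pmatrix},\quad
f=\begin{pmatrix}0&0\\-1&0\end{pmatrix},\quad
\sigma=\begin{pmatrix}0&1\\ \lambda&0\end{pmatrix},\quad
D=\begin{pmatrix}\frac1\kappa&\frac1\kappa\\ \lambda&1\end{pmatrix},
\end{equation}
with $\lambda$ replaced by $\kappa^m\lambda$ in row $m$. For $\LP_\Lambda$ we take their images in the tensor product, with $H,e,f$ acting as Lie algebra elements and $\sigma,D$ as group elements. We write $t^H=\exp(H\log t)$. Direct multiplication gives
\begin{gather}
L\doteq\sigma V^{-H}\exp(-e),\qquad M\doteq W^{\hat H}D(1+W)^{-H},\label{E:form}\\
[H,e]=e,\qquad [H,f]=-f,\qquad \Ad_\sigma(H,e,f)=(-H_1,f_1,e_1),\label{E:row}\\
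\Ad_D(e-H)=\hat e+\hat H,\qquad \Ad_D(f+H)=\kappa\hat f-\hat H.\label{E:col}
\end{gather}
In particular, with $K=e-H$,
\begin{equation}\label{E:logL}
L^{-1}\partial_xL=K/V,\qquad -(\partial_uL)L^{-1}=H_1/V .
\end{equation}

For any distinct non-zero $\lambda_i$, we call the image of $(H,e,f)$ in the tensor product the \emph{standard triple} with data $\{(\lambda_i,d_i)\}$. In the $i$th copy of $\slt$ we have $[e,f]=2H/\lambda_i$. Applying powers of $\ad[e,f]$ to $e$ and $f$ and using Vandermonde's determinant, we see that the triple generates $\slt^{\oplus k}$. So it acts irreducibly, and its conjugacy class determines its data.

\begin{proposition}\label{P:genuine}
For every $\kappa$, the pair $\LP_\Lambda$ has no local invariant family other than zero and the whole space. Pairs with different $\Lambda$ are not related by a local gauge transformation.
\end{proposition}
\begin{proof}
Let $U$ be local and invariant. Write $U_P=\Phi_{PP'}U_{P'}$ with $P'$ far to the west on the row of $P$. This shows that $U_P$ does not depend on the east arm at $P$. The same holds for the other arms, so $U_P$ depends only on $x=u_P$.

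Thus $LU=U_1$ does not depend on $x$. By \eqref{E:logL}, $\partial_x+K/V$ preserves $U$ for all $u$, so $U$ is constant and $K$-stable. The edge entering $P$ from the west shows in the same way that $U$ is $H$-stable, and hence $e$-stable. Then $\sigma U=U_1$, and \eqref{E:row} shows that $U$ is $f$-stable. Therefore $U$ is zero or the whole space.

Similarly, a local gauge transformation $G_P$ between two such pairs depends only on $u_P$. By \eqref{E:logL} it is constant and intertwines $K$ and $H$. Hence it intertwines $e$, $\sigma$ and $f$, and the data agree.
\end{proof}

Our main result, proved in Sections 4 and 5, is the converse.

\begin{theorem}\label{T:main}
If $\kappa$ is not a root of unity, every periodic Lax pair of \eqref{E:main} is triangular. If $\kappa$ is a root of unity, the irreducible periodic pairs of size at least two are, up to equivalence, exactly the pairs $\LP_\Lambda$ with $\Lambda$ admissible, and these are pairwise inequivalent.
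\end{theorem}

In particular, a non-triangular periodic $2\times2$ pair of E19 is equivalent to Tran's pair at exactly one value of the spectral parameter. For E18 we obtain the following answer.

\begin{theorem}\label{T:E18}
For every $p_3\neq0$, equation E18 has the $2\times2$ Lax pair $\LP(\lambda)$, with $\kappa=-p_3$, $V=(x-u)/r_3$ and $W=(x+p_3v)/r_3$. Its spectral parameter cannot be removed by a local gauge transformation. E18 has a non-triangular autonomous pair of size $n$ if and only if $-p_3$ is a root of unity, of order $N$ say, and $n\geq2N$.
\end{theorem}
\begin{proof}
The first two claims follow from \eqref{E:pair} and Proposition~\ref{P:genuine}.

Let $\kappa$ have order $N$, and index $2\times2$ blocks by $j\in\Z/N\Z$. Let $\mathbf L$ have the block $L(\kappa^j\lambda)$ in position $(j,j)$, and let $\mathbf M$ have the block $M(\kappa^j\lambda)$ in position $(j+1,j)$, with zeros elsewhere. This is an autonomous pair. Shifting the blocks in row $m$ cyclically by $m$ places turns it into $\bigoplus_j\LP(\kappa^j\lambda)$, so it is not triangular. Adding an identity block gives every larger size.

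Conversely, take a non-triangular autonomous pair of size $n$. By Theorem~\ref{T:main}, $\kappa$ has finite order $N$ and the factors of size at least two have the form $\LP_\Lambda$. The operation $X_{l,m}\mapsto T_2^{-1}X_{l,m+1}$ fixes the pair, so it permutes the factors. On $\LP_\Lambda$ it replaces each $\lambda_i$ by $\kappa\lambda_i$. Hence at least $N$ different numbers $\lambda_i$ occur among the factors. A factor with $k$ of them has size at least $2^k\geq2k$. Therefore $n\geq2N$.
\end{proof}

\begin{corollary}
Equation \eqref{E:LV} has a non-triangular autonomous rational pair of size $n$ if and only if $\kappa$ has finite order $N$ and $n\ge 2N$.
\end{corollary}
\begin{proof}
The pair $(\mathbf L,\mathbf M)$ is expressed in $W$ alone, which gives existence. For the converse, let $\F_W\subset\F$ be generated by the $W_{l,m}$. This is the field of equation \eqref{E:LV}. We have $\F=\F_W(u_{0,0})$, and $u_{0,0}$ is transcendental over $\F_W$ because $u_{l,m}\mapsto u_{l,m}+t\kappa^{-m}$ fixes every $W_{l,m}$. Both shifts send $u_{0,0}$ to an affine function of it over $\F_W$. So a periodic invariant full flag over $\F$ has a limit at $u_{0,0}=\infty$, which is a periodic invariant flag over $\F_W$. A non-triangular pair over $\F_W$ therefore stays non-triangular over $\F$, and Theorem~\ref{T:E18} applies.
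\end{proof}

\section{Reduction to Lax pairs on edges}
We first show that the equation has no first integrals.

\begin{lemma}\label{L:int}
If $g\in\F$ is fixed by $T_1^p$ or by $T_2^p$ for some $p\geq1$, then $g\in\C$.
\end{lemma}
\begin{proof}
The function $g$ depends on a finite part $\mathcal C$ of the cross at the origin. It suffices to show that, for large $k$, the variables on $\mathcal C$ and on its translate by $k$ steps are together algebraically independent.

We check the rank of the Jacobian at one numerical solution. Any solution of \eqref{E:LV} with $W\ne0,-1$ everywhere comes from a solution of \eqref{E:main}. There all coefficients in \eqref{E:dQ} are non-zero, so all $u_{l,m}$ are regular functions of the cross variables. The tangent vectors are the solutions $\xi_{l,m}$ of $dQ=0$.
\begin{itemize}
\item For $T_1$, take $W_{l,m}=w_m$ with $w_m(1+w_m)=\kappa^{-m}t$. For generic $t$ we can choose ${\rm Re}\,w_m>-1/2$, so that $|\rho_m|>1$. We get solutions $\xi_{l,m}=z^l\phi_m(z)$ with $\phi_0=1$ and
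\[
\frac{\phi_{m+1}}{\phi_m}=\frac{1+\rho_mz}{\kappa(\rho_m+z)} .
\]
\item For $T_2$, take $W_{l,m}=w_l$ with $\rho_l=\kappa^{-l}t$, where $t\ne0$ and $t^2\notin\kappa^\Z$. We get solutions $\xi_{l,m}=z^m\phi_l(z)$ with $\phi_0=1$ and
\[
\frac{\phi_{l+1}}{\phi_l}=-\frac{w_{l+1}(1-\rho_lz)}{w_l(\rho_l-\kappa z)} .
\]
\end{itemize}
In both cases the zeros and poles of these ratios are finite and non-zero, and no zero of one ratio is a pole of any ratio. Comparing orders of poles shows that the functions $z^i$ $(i\in\Z)$ and $\phi_j$ $(j\ne0)$ are linearly independent.

A linear relation among the $\xi_P$ on $\mathcal C$ and its translate gives $A(z)+z^kB(z)=0$. Here $A$ and $B$ lie in a fixed finite-dimensional space of rational functions, whose non-zero elements have bounded order at $z=0$. For large $k$ this forces $A=B=0$, and the relation is trivial.
\end{proof}

The next lemma, a variant of Clifford's argument for normal subgroups, says that irreducibility can be seen along any single line.

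\begin{lemma}\label{L:line}
Take an irreducible periodic pair and one column of the lattice.
\begin{enumerate}
\item[(i)] A periodic family of subspaces on the column with $MU=\hat U$ is $0$ or $\F^n$.
\item[(ii)] A periodic family of traceless matrices on the column with $\Ad_MR=\mu\hat R$, where $\mu=\mu_m\in\F^*$, is zero.
\end{enumerate}
The same holds on a row, with $L$ in place of $M$.
\end{lemma}
\begin{proof}
Assume that the column passes through the origin $O$. Let $p$ be a period, which we enlarge when necessary. The semilinear bijections
\[
S_1=\Phi_{O,(p,0)}T_1^p,\qquad S_2=\Phi_{O,(0,p)}T_2^p
\]
of $\F^n$ commute up to a scalar function. Irreducibility means that no proper non-zero subspace is stable under powers of both. By Lemma~\ref{L:int}, a linear map that commutes with a power of $S_2$ has its eigenvalues in $\C$.

(i) Take a non-zero subspace $U$ of least dimension that is stable under a power of $S_2$. We may assume $S_2U=U$. The subspaces $S_1^iU$ are simple $S_2$-modules, and their sum is $\F^n$ by irreducibility. So $\F^n$ is a semisimple $S_2$-module. Its commutant $\mathcal A$ is a finite sum of matrix algebras over $\C$, by the remark on eigenvalues.

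Conjugation by $S_1$ is an automorphism of $\mathcal A$, and some power of it is inner. Unless $\mathcal A=\C$, this power fixes a non-scalar element, and an eigenspace of that element contradicts irreducibility. Hence $\mathcal A=\C$ and $U=\F^n$. It follows that a linear map commuting with a power of $S_2$ is scalar.

(ii) Suppose that $R\ne0$ and $S_2RS_2^{-1}\in\F R$. By (i), $R$ is invertible. Consider all lines $\F R'$ of matrices that are stable under conjugation by $S_2$. If two of them are isomorphic as $S_2$-modules, the quotient of suitable generators commutes with $S_2$, so the lines coincide. Their sum is therefore direct, and there are at most $n^2$ of them. Conjugation by $S_1$ permutes them, so we may assume that it fixes $\F R$.

Now $g=\det R$ is congruent, modulo $n$th powers, to all its translates by multiples of $p$. A translate far to the east does not involve the west arm at $O$. So the irreducible factors of $g$ with multiplicity not divisible by $n$ do not involve that arm. The same holds for the other arms, and $g$ is congruent to a function $g_0(u_{0,0})$. Since $g_0(u_{p,0})/g_0(u_{0,0})$ is an $n$th power, so is $g_0$.

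Thus we can rescale $R$ so that $\det R=1$. Then $S_2RS_2^{-1}=\zeta R$ with $\zeta^n=1$, and $R$ commutes with $S_2^n$. So $R$ is scalar and traceless, a contradiction.
\end{proof}

\begin{proposition}\label{P:edge}
An irreducible periodic pair is equivalent to one in which each $L_{l,m}$ depends only on $x,u$ and each $M_{l,m}$ only on $x,v$.
\end{proposition}
\begin{proof}
Let $\partial$ be a derivation of $\F$ that annihilates all variables in a given half-plane bounded by a row or column. Put
\[
A_P(\partial)=(\partial\Phi_{PP'})\Phi_{PP'}^{-1},\qquad \nabla_P(\partial)=\partial-A_P(\partial),
\]
with $P'$ deep inside the half-plane. By locality, the choice of $P'$ does not matter. Modulo scalars, $\nabla_P(\partial)=\Phi_{PP'}\circ\partial\circ\Phi_{PP'}^{-1}$. So $\nabla_P$ is $\F$-linear in $\partial$, and it transforms by conjugation under the Lax matrices and under periodic gauge transformations. For a variable $z$ of an arm at $P$, we use the half-plane on the opposite side of $P$. Only finitely many $A_P(\partial_z)$ are non-zero.

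We claim that the operators $\nabla_P(\partial_z)$ commute. For the same arm or adjacent arms this is clear, because one $P'$ serves for both. For the east and west arms, fix a column, say $l=0$. Let $\partial^{m}_i$ be the derivative with respect to $u_{i,m}$ in the cross at $(0,m)$, and put
\[
R^m_{ij}=[\nabla_{(0,m)}(\partial^m_i),\nabla_{(0,m)}(\partial^m_{-j})],\qquad i,j\geq1 .
\]
These are traceless matrices, periodic in $m$, and zero for large $i+j$. By the chain rule,
\[
\partial_i^m=\sum_{i'\geq i}b_{ii'}\partial_{i'}^{m+1},\qquad \partial_{-j}^m=\sum_{j'\geq j}b'_{jj'}\partial_{-j'}^{m+1},
\]
and $b_{ii}b'_{jj}\ne0$ by \eqref{E:dQ}. The $b_{ii'}$ depend only on the columns $l\geq0$, and the $b'_{jj'}$ only on the columns $l\le0$. Hence
\[
\Ad_MR^m_{ij}=\sum_{i'\ge i,\ j'\ge j}b_{ii'}b'_{jj'}R^{m+1}_{i'j'} .
\]
If some $R^m_{ij}$ is non-zero, choose one with $i+j$ maximal. Only the first term of the sum remains, which contradicts Lemma~\ref{L:line}(ii). The north and south arms are treated in the same way along a row. This proves the claim.

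We now remove the $A_P(\partial_z)$ one arm at a time. On each arm they have the form $(\partial_z\Psi)\Psi^{-1}$ for a single $\Psi\in GL_n(\F)$, so a gauge transformation at $P$ removes those of the first arm. By commutativity, the remaining ones then do not depend on the variables of that arm. We may therefore give those variables generic constant values in the matrix $\Psi$ of the second arm. The resulting gauge transformation clears the second arm without affecting the first. We continue with the other two arms, do this at every vertex of a period cell, and extend periodically.

In the new gauge, $A_P(\partial)=0$ whenever the half-plane contains $P$, since $\partial$ is then a combination of the derivatives along one arm. If the half-plane contains both ends of an edge from $P$ to $P''$ with matrix $X$, then
\[
(\partial X)X^{-1}=A_{P''}(\partial)-\Ad_XA_P(\partial)=0 .
\]
This applies to $\partial_z$ for every variable $z$ of the cross at $P$ other than $u_P$ and $u_{P''}$.
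\end{proof}

\section{Classification of the Lax pairs}
Throughout this section, $(L,M)$ is an irreducible periodic pair of size $n\geq2$ in the form given by Proposition~\ref{P:edge}. We show that it satisfies \eqref{E:form}--\eqref{E:col}, and then solve these relations.

\subsection{Dependence on the field}
For the matrix $X(z,z')$ of an edge from $z$ to $z'$, put $X^-=X^{-1}\partial_zX$ and $X^+=-(\partial_{z'}X)X^{-1}$. Let $\Pi=\hat LM\doteq M_1L$. Computing $\Pi^{-1}d\Pi$ in two ways, we find that the form
\[
(M^--L^-)\,dx+\Ad_L^{-1}(L^+-M_1^-)\,du+\Ad_M^{-1}(\hat L^--M^+)\,dv+\Ad_\Pi^{-1}(M_1^+-\hat L^+)\,dy
\]
vanishes on $Q=0$. So it is a matrix multiple of \eqref{E:dQ}. (This multiple is a lattice version of Marvan's characteristic element \cite{Marvan}.)

Fix a vertical edge with end values $x,v$ and matrix $M$. We compare the $dx$ and $dv$ terms on the square to its right, and the $du$ and $dy$ terms on the square to its left. This gives
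\begin{align}
\rho V\Ad_M(L^--M^-)&=\hat V(\hat L^--M^+),& \kappa\hat V&=\rho(V-W),\label{E:right}\\
\rho^{-1}V\Ad_M(L^+-M^-)&=\hat V(\hat L^+-M^+),& \kappa\hat V&=\rho^{-1}(V+1+W).\label{E:left}
\end{align}
In each line, $L,V$ and $\hat L,\hat V$ belong to the bottom and top edges of the square in question, and $x,v,V$ are independent variables. The matrix $L^\pm$ is a function of $(x,V)$, and $\hat L^\pm$ is a function of $(v,\hat V)$.

A finite pole $V=\phi(x)$ of $VL^\pm$ would give a pole $\hat V=\psi(v)$ of $\hat V\hat L^\pm$, with $\phi,\psi$ algebraic. In the two cases we would have
\[
\phi(x)=W+\kappa\rho^{-1}\psi(v)\qquad\text{or}\qquad \phi(x)=-1-W+\kappa\rho\,\psi(v).
\]
The right-hand sides depend on $v$. This is clear if $\psi=0$, and otherwise they have a pole in $x$ that moves with $v$. Hence $VL^\pm$ is a polynomial in $V$.

If its greatest degree on the column were $d\ge2$, the coefficients of $V^d$ would contradict Lemma~\ref{L:line}(ii). Therefore
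\[
L^-=\alpha(x)+K(x)/V\ \text{ in \eqref{E:right}},\qquad L^+=\beta(x)+H(x)/V\ \text{ in \eqref{E:left}}.
\]
Comparing coefficients of $V$ and constant terms gives
\begin{align}
\kappa\Ad_M(\alpha-M^-)&=\hat\alpha-M^+,& M^--\alpha&=\frac KW-\frac{\Ad_M^{-1}\hat K}{1+W},\label{E:c1}\\
\kappa\Ad_M(\beta-M^-)&=\hat\beta-M^+,& M^--\beta&=\frac{\Ad_M^{-1}\hat H}{W}-\frac H{1+W}.\label{E:c2}
\end{align}
Thus $\kappa\Ad_M(\alpha-\beta)=\hat\alpha-\hat\beta$, and $\alpha=\beta$ by Lemma~\ref{L:line}(ii).

Next we remove $\alpha$. Choose $L(x,u)$ with polynomial entries. Its rows solve $\xi'=\xi(\alpha+K/V+\tau I)$ as functions of $x$, where $\tau=n^{-1}\partial_x\log\det L$ has a finite limit as $u\to\infty$. They span an $n$-dimensional space of polynomial vectors of bounded degree. The limit of this space in the Grassmannian, as $u\to\infty$, consists of solutions of the limiting system. A basis of it gives an invertible $G(x)$ with $G^{-1}G'=\alpha$ modulo scalars. Using these matrices as a periodic gauge transformation, we obtain $\alpha=\beta=0$.

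The first equation in \eqref{E:c1} now says that $M$ depends only on $W$. The matrix $L$ satisfies \eqref{E:logL} with $K=K(x)$ and $H_1=H_1(u)$. Equality of the mixed derivatives gives $\Ad_LK=H_1$. Hence $L$ depends only on $V$, and $K$ and $H$ are constant. Integrating \eqref{E:logL}, \eqref{E:c1} and \eqref{E:c2}, we get constant matrices $C,D,D'$ with
\begin{equation}\label{E:int}
L\doteq CV^K=V^{H_1}C,\qquad M\doteq W^{\hat H}D(1+W)^{-H}\doteq(1+W)^{-\hat K}D'W^K .
\end{equation}
Since $L$ is rational, $\ad H$ is diagonalisable with integer eigenvalues, which we call \emph{degrees}. We write $X_{[j]}$ for the component of degree $j$. Substituting \eqref{E:int} into the Lax equation, with the second form of $M$ and the first form of $M_1$, gives
\begin{equation}\label{E:CD}
D_1C\doteq\hat C\kappa^{-\hat K}D' .
\end{equation}
By \eqref{E:int}, Lemma~\ref{L:line}(ii) has the following consequence.
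\begin{itemize}
\item[$(*)$] A periodic family of constant traceless matrices $X$ on a column, all of the same degree and with $\Ad_DX\doteq\hat X$, is zero.
\end{itemize}

\subsection{Relations between the constant matrices}
Put $e=H+K$. Equating the two expressions for $M^-$ gives $\Ad_M((1+W)e-H)=\hat H+W\hat e$, that is,
\[
\Ad_D\Bigl(\sum_j(1+W)^{1-j}e_{[j]}-H\Bigr)=\hat H+\sum_jW^{1-j}\hat e_{[j]} .
\]
The right-hand side has no pole at $W=-1$, so $e_{[j]}=0$ for $j\geq2$. If the least degree that occurs on the column were $j\le0$, the coefficients of $W^{1-j}$ would contradict $(*)$. Hence $[H,e]=e$, and the first relation in \eqref{E:col} holds.

It follows that $K=-\Ad_{\exp e}H$. With $\sigma=C\exp e$, we obtain \eqref{E:form} and $\Ad_\sigma H=-H_1$. The two forms of $M$ in \eqref{E:int} give
\[
\exp(-\hat e)D'\exp(e)\doteq\exp\Bigl(-\frac{\hat e}{1+W}\Bigr)\rho^{-\hat H}D\rho^{-H}\exp\Bigl(\frac eW\Bigr).
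\]
The right-hand side tends to $D$ as $W\to\infty$. So \eqref{E:CD} becomes
\begin{equation}\label{E:sD}
D_1\sigma\doteq\hat\sigma\kappa^{\hat H}D .
\end{equation}

Define $f$ by $f_1=\Ad_\sigma e$, so that $[H,f]=-f$. Applying \eqref{E:sD} to the first relation in \eqref{E:col} gives the second one on the next column, and hence on all columns. Applying \eqref{E:sD} to the second relation gives
\[
\Ad_{D_1}(\Ad_\sigma f-H_1)=\Ad_{\hat\sigma}\hat f+\hat H_1 .
\]
We subtract this from the first relation and apply $(*)$ to $e_1-\Ad_\sigma f$. The result is $\Ad_\sigma f=e_1$. All of \eqref{E:form}--\eqref{E:col} is now established.

\begin{lemma}\label{L:serre}
Let $Y,Z,E,F$ be matrices such that $\ad Y$ and $\ad Z$ are diagonalisable with integer eigenvalues. Put $E'=E+Y+Z$ and $F'=F-Y-Z$, and suppose that
\[
[Y,E]=E,\quad [Y,F]=-F,\quad [Z,E']=E',\quad [Z,F']=-F' .
\]
Then $Z=Z_-+Z_0+Z_+$, with components of $Y$-degrees $-1,0,1$. With $h=Z_0+Y$ we have
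\begin{equation}\label{E:Z}
\begin{aligned}
{}[Z_+,E]&=0,& [h,E]&=2Z_++2E,& [Z_-,E]&=h,\\
[Z_-,F]&=0,& [h,F]&=2Z_--2F,& [Z_+,F]&=h .
\end{aligned}
\end{equation}
Moreover, $(\ad E')^3F'=(\ad E)^3F$.
\end{lemma}
\begin{proof}
The components of $Y$-degree $j$ of the last two hypotheses are
\[
[Z_{[j-1]},E]=(j+1)Z_{[j]}+\delta_{j,1}E+\delta_{j,0}Y,\qquad
[Z_{[j+1]},F]=(1-j)Z_{[j]}-\delta_{j,-1}F+\delta_{j,0}Y .
\]
The first excludes a lowest degree $j\le-2$, and the second excludes a highest degree $j\geq2$. What remains is \eqref{E:Z}.

Let $\theta_t=\exp(t\ad E)$ and $h'=Z_0-Y$. By \eqref{E:Z}, $\theta_t$ fixes $Z_+$, and
\[
\theta_th=h-2t(Z_++E),\qquad \theta_th'=h'-2tZ_+,\qquad \theta_tZ_-=Z_--th+t^2(Z_++E).
\]
Using $[X,\theta_tF]=\theta_t[\theta_{-t}X,F]$, we get
\begin{align*}
[Z_+,\theta_tF]&=h-2t(Z_++E),\\
[h',\theta_tF]&=2Z_--2t^2(Z_++E),\\
[Z_-,\theta_tF]&=2tZ_--t^2h+(t^2\partial_t-2t)\theta_tF .
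\end{align*}
Write $\theta_tF=\sum t^jF^{(j)}$, where $F^{(j)}$ has $Y$-degree $j-1$. For $j\ge3$ we obtain
\[
[Z_+,F^{(j)}]=[h',F^{(j)}]=0,\qquad [Z_-,F^{(j)}]=(j-3)F^{(j-1)} .
\]
So $(\ad E)^3F=6F^{(3)}$ commutes with $Z-Y$ and has $Z$-degree $2$. The hypotheses also hold for $(Z,Y,-E',-F')$ in place of $(Y,Z,E,F)$. Hence $X=(\ad E')^3F'$ has $Y$-degree $2$.

Finally, $E'=\theta_{-1}Z_-$ and $F'=E+F-E'$, so
\[
\theta_1X=(\ad Z_-)^3\Bigl(E+\sum_jF^{(j)}\Bigr).
\]
The components of $Y$-degree $2$ give $X=(\ad Z_-)^3F^{(6)}=6F^{(3)}$.
\end{proof}

By \eqref{E:col}, the lemma applies to
\begin{equation}\label{E:YZ}
Y=\hat H,\qquad Z=\Ad_DH,\qquad E=\hat e,\qquad F=\kappa\hat f,
\end{equation}
for which $E'=\Ad_De$ and $F'=\Ad_Df$. It shows that $\Ad_D(\ad e)^3f=\kappa(\ad\hat e)^3\hat f$. Using $(*)$ and then \eqref{E:row}, we obtain at every vertex the Serre relations
\begin{equation}\label{E:serre}
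(\ad e)^3f=(\ad f)^3e=0 .
\end{equation}

\subsection{Proof of Theorem \ref{T:main}}
Let $\g$ be the Lie algebra generated by $H,e,f$ at a vertex. We proceed in four steps.
\begin{itemize}
\item \emph{The algebra $\g$ acts irreducibly on $\C^n$.} By \eqref{E:row}, the product $\Sigma$ of the matrices $\sigma$ over an even period of the row commutes with $\g$. Take a minimal non-zero $\g$-stable subspace inside an eigenspace of $\Sigma$. Its images under the successive $\sigma^{\pm1}$ form a periodic family on the row, which is $L$-invariant by \eqref{E:form}. By Lemma~\ref{L:line}(i), the subspace is $\C^n$. As $\g$ consists of traceless matrices, it is semisimple.

\item \emph{The triple is standard.} We use the Gabber--Kac theorem for $A_1^{(1)}$ \cite[Theorem 9.11]{Kac}. It says that the Lie algebra with generators $e,f$ and relations \eqref{E:serre} is the subalgebra of $\slt\otimes\C[t]$ generated by $\left(\begin{smallmatrix}0&t\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Hence only the degrees $0,\pm1$ occur in $\g$, and the part of degree zero is abelian.

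So $H$ is a regular semisimple element on which every root equals $\pm1$. A simple factor of rank at least two would have a root equal to $2$ on $H$. Therefore $\g\cong\slt^{\oplus k}$ with $k\geq1$.

In each factor the triple generates, so it is conjugate to \eqref{E:triple} for some $\lambda_i\ne0$. The $\lambda_i$ are distinct, since equal values would generate only a diagonal copy of $\slt$. An irreducible module is a tensor product of symmetric powers. Thus $(H,e,f)$ is conjugate to a standard triple. A standard triple is conjugate to $(-H,f,e)$, so by \eqref{E:row} the data are constant along each row.

\item \emph{The data are multiplied by $\kappa$ from one row to the next.} Suppose that $(\hat H,\hat e,\hat f)$ is standard with data $\{(\kappa\lambda_i,d_i)\}$, and use the notation \eqref{E:YZ}. From \eqref{E:Z},
\begin{equation}\label{E:h}
(\ad E\ad F-2)h=2[E,F].
\end{equation}
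In the $i$th factor of $\hat\g$ we have $[E,F]=2Y/\lambda_i$, and $\ad E\ad F$ acts on the line of degree zero as $2/\lambda_i$. Projecting \eqref{E:h} equivariantly to this factor shows that $\lambda_i\ne1$.

We can therefore form the standard triple $(H^0,e^0,f^0)$ with data $\{(\lambda_i,d_i)\}$ and its invertible matrix $D^0$ from \eqref{E:triple}. They satisfy \eqref{E:col}, so $Z^0=\Ad_{D^0}H^0$ also solves \eqref{E:Z}. The three components of $Z-Z^0$ solve the homogeneous form of \eqref{E:Z}.

If $Z\neq Z^0$, these components are all non-zero and span an irreducible three-dimensional $\hat\g$-module. This must be the adjoint module of one factor, on whose line of degree zero $\ad E\ad F$ acts as $2/\lambda_i\ne2$. That contradicts the homogeneous form of \eqref{E:h}. Hence $Z=Z^0$, and \eqref{E:col} gives
\begin{equation}\label{E:match}
\Ad_D(H,e,f)=\Ad_{D^0}(H^0,e^0,f^0).
\end{equation}

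\item \emph{The pair is $\LP_\Lambda$.} The data in row $m$ are $\{(\kappa^m\lambda_i,d_i)\}$, and no $\kappa^m\lambda_i$ equals $1$. They are periodic in $m$ and $k\geq1$, so $\kappa$ is a root of unity. A periodic gauge transformation by constant matrices now makes all the triples standard. By \eqref{E:row}, \eqref{E:match} and Schur's lemma, $\sigma$ and $D$ agree with those of $\LP_\Lambda$ up to scalars. By \eqref{E:form}, so do $L$ and $M$.
\end{itemize}
If $\kappa$ is not a root of unity, all factors of a periodic pair therefore have size one. If it is a root of unity, the pairs $\LP_\Lambda$ are periodic, and Proposition~\ref{P:genuine} completes the proof. \qed

\section{Growth of degrees}
In \cite{HV}, the vanishing entropy of E18 was inferred from finitely many computed degrees. To compare it with Theorem~\ref{T:E18} we need a proof. The classical link between Stieltjes continued fractions and Pad\'e approximants provides one.

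\begin{proposition}\label{P:deg}
Prescribe initial values for \eqref{E:main} on a regular staircase of slope $1$ or $-1$. The value at distance $k$ from the staircase is a rational function of degree $O(k^2)$ in the initial values.
\end{proposition}
\begin{proof}
Let the matrices of $\LP(\lambda)$ act on $\F[[\lambda]]$ by M\"obius transformations. The maps $M^{\pm1}$ preserve congruences modulo $\lambda^k$. The map $L$, which is $z\mapsto V/(1+\kappa^m\lambda z)$, improves them by one power of $\lambda$. So each row carries a unique family $z_{l,m}\in\F[[\lambda]]$ with $z_1=L(z)$. The Lax equation and uniqueness give $\hat z=M(z)$.

Let $(l,m)$ lie on the staircase. Follow the staircase to this vertex from $k$ columns to the west, starting with the value $0$. This gives $z_{l,m}\equiv A/B$ modulo $\lambda^k$, where $B(0)\ne0$ and the coefficients of $A(\lambda),B(\lambda)$ are polynomials of degree $O(k)$ in the initial values.

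Following the row instead gives $z_{l,m}\equiv A_k/B_k$, where
\[
(A_k,B_k)^T=L_{l-1,m}\cdots L_{l-k,m}(0,1)^T .
\]
By induction, $\deg A_k=\lfloor(k-1)/2\rfloor$, $\deg B_k=\lfloor k/2\rfloor$ and $B_k(0)=1$. The two polynomials are coprime, because the determinant of the product is a monomial in $\lambda$. Also by induction,
\[
A_k(0)+\kappa^{-m}B_k'(0)=V_{l-1,m}+\dots+V_{l-k,m}=u_{l-k,m}-u_{l,m}+kc .
\]

The congruence $AB_k\equiv BA_k$ is a system of $k$ linear equations for the $k$ unknown coefficients of $A_k$ and $B_k$. Its solution is unique. Indeed, another solution $(\tilde A,\tilde B)$ makes $\tilde AB_k-\tilde BA_k$ a multiple of $\lambda^k$ of degree less than $k$, hence zero. Cramer's rule now gives the bound for $u_{l-k,m}$.

The other side of the staircase follows from the reflection $u_{l,m}\mapsto-u_{-l,m}$, which preserves \eqref{E:main} with $a$ replaced by $-1-a$.
\end{proof}

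\section{Conclusion}
We have found all irreducible rational Lax pairs of E18 and E19 with autonomous or periodic coefficients. They are built from the single pair \eqref{E:pair}. E18 always has a $2\times2$ pair whose spectral parameter is multiplied by $-p_3$ from row to row. A non-triangular autonomous pair exists only when $-p_3$ has finite order $N$, and its least size is $2N$. In particular, an autonomous $2\times2$ pair of the kind sought in \cite{Tran} exists only for $p_3=-1$. By Proposition~\ref{P:deg}, E18 with $p_3=2$, for example, is an autonomous multi-affine equation with vanishing entropy whose autonomous rational Lax pairs are all triangular.

We have not classified the extensions between irreducible factors. Pairs with non-periodic coefficients, or with non-rational dependence on the field beyond a scalar factor, also lie outside Theorem~\ref{T:main}. Section 4 uses little about the equation apart from Lemma~\ref{L:int}, so it would be natural to try the same method on other quad equations.

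\end{document}
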